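\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\AAA{\mathcal{A}}
\def\GGG{\mathcal{G}}
\def\KKK{\mathcal{K}}
\def\LLL{\mathcal{L}}
\def\VVV{\mathcal{V}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fg{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\ov{\overline}
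\def\wh{\widehat}

\begin{document}
\title[Homogeneous varieties with torus action]{Gale duality and homogeneous varieties with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety with an action of a torus $T$ is $S$-homogeneous if the additive one-parameter groups of automorphisms normalized by $T$ generate a transitive group. Arzhantsev classified maximal $S$-homogeneous toric varieties by collections of elements of abelian groups. We extend this classification to all torus actions of complexity one. We also prove, in arbitrary complexity, that a non-degenerate homogeneous $T$-variety with finitely generated Cox ring is $S$-homogeneous if its algebra of regular functions is multiplicity free. The last condition cannot be dropped. In complexity one, the maximal homogeneous varieties of this kind fall into four explicit types.
\end{abstract}

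\maketitle

\section{Introduction}

The ground field $\KK$ is algebraically closed and has characteristic zero. A \emph{$T$-variety} is a normal irreducible variety $X$ with an effective action of a torus $T$. Its \emph{complexity} is $\dim X-\dim T$, so toric varieties have complexity zero. We consider $T$-varieties up to isomorphisms compatible with some isomorphism of the tori. We call $X$ \emph{non-degenerate} if its invertible functions are constant, and \emph{homogeneous} if $\Aut(X)$ is transitive on $X$.

A \emph{root subgroup} is a $\GG_a$-subgroup of $\Aut(X)$ normalized by $T$. The root subgroups generate a group $S(X)$, and $X$ is \emph{$S$-homogeneous} if this group is transitive. An open subset is \emph{big} if its complement has codimension at least two. An $S$-homogeneous (respectively, homogeneous) $T$-variety is \emph{maximal} if it is not a proper big invariant open subset of another one.

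Arzhantsev \cite[Theorem~1]{Ar} used Gale duality to put maximal $S$-homogeneous toric varieties in bijection with finite collections of generators of an abelian group in which every element lies in the semigroup generated by the others. He conjectured that non-degenerate homogeneous toric varieties are $S$-homogeneous \cite[Conjecture~1]{Ar}. The same method was applied to complete toric threefolds in \cite{AS}. In complexity one, root subgroups are described in \cite{Li,AHHL}, complete almost homogeneous varieties are studied in \cite{AHHL}, and sufficient conditions for flexibility of trinomial varieties are given in \cite{Ga,IV}. Our purpose is to carry the classification itself beyond the toric case.

A \emph{block collection} in an abelian group $P$ is a set $\AAA$ together with elements $a_y\in P$, $y\in\AAA$, that generate $P$. The set $\AAA$ is divided into a finite \emph{free part} and finite \emph{blocks} $\AAA_c$, $c\in\PP^1$, and each element $y$ of a block has a \emph{weight} $l_y\in\ZZ_{>0}$. A block is \emph{trivial} if it consists of one element of weight one. We require the following.
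\begin{enumerate}
\item[(B1)] The sum $\mu=\sum_{y\in\AAA_c}l_ya_y$ does not depend on $c$.
\item[(B2)] All but finitely many blocks are trivial, and at most one is empty.
\item[(B3)] Let $\Lambda$ be the abelian group generated by the set $\AAA$ subject only to the relations~(B1). Then the kernel of $\Lambda\to P$ is torsion free.
\end{enumerate}
Two pairs $(P,\AAA)$ are \emph{equivalent} if they differ by an isomorphism of groups, an automorphism of $\PP^1$, and a relabelling inside the blocks and the free part.

All our semigroups contain zero. Let $A\subseteq P$ be the semigroup generated by the elements $a_y$. A \emph{transversal} is a subset $Y\subseteq\AAA$ obtained by omitting one block and choosing one element from each of the other blocks. We put
$$
\kappa(Y)=\mu-\sum_{y\in Y}(\mu-a_y);
$$
trivial blocks contribute nothing to the sum. A transversal $Y$ is \emph{removable} if at most one of its weights exceeds one, $\AAA\setminus Y$ generates the semigroup $A$, and $\kappa(Y)\in A$. We call $\AAA$ \emph{weakly admissible} if $\AAA\setminus\{y\}$ generates $A$ for every $y\in\AAA$. We call it \emph{admissible} if, in addition, each element of each block lies in a removable transversal.

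\begin{theorem}\label{t1}
Maximal $S$-homogeneous $T$-varieties of complexity one are in bijection with equivalence classes of pairs $(P,\AAA)$, where $\AAA$ is an admissible block collection in an abelian group $P$.
\end{theorem}

Here $P=\Cl(X)$, and the $a_y$ are the classes of the $T$-invariant prime divisors. The blocks are the fibers of the rational quotient $X\dashrightarrow\PP^1$. The theorem of \cite{Ar} is the part of Theorem~\ref{t1} concerning products of toric varieties with $\PP^1$, see Example~\ref{etoric}.

The next result compares $S(X)$ with the full automorphism group and needs no bound on the complexity. We say that $\KK[X]$ is \emph{multiplicity free} if its $T$-weight spaces have dimension at most one.

\begin{theorem}\label{t2}
Let $X$ be a non-degenerate homogeneous $T$-variety with finitely generated divisor class group and Cox ring. If $\KK[X]$ is multiplicity free, then $X$ is $S$-homogeneous.
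\end{theorem}

Finite generation and multiplicity freeness are automatic for toric varieties, so the conjecture of \cite{Ar} is the case of complexity zero. In complexity one the two theorems lead to an explicit list. Put $A^\times=A\cap(-A)$ and write $a\equiv b$ if $a-b\in A^\times$.

\begin{theorem}\label{t3}
Maximal homogeneous non-degenerate rational $T$-varieties $X$ of complexity one with $\KK[X]$ multiplicity free are in bijection with equivalence classes of weakly admissible block collections that satisfy $-\mu\notin A$ and belong to one of the following types.
\begin{enumerate}
\item[(I)] At most two blocks are non-trivial.
\item[(II)] Every block, with at most one exception, contains an element $y$ with $a_y\equiv\mu$.
\item[(III)] Exactly three blocks are non-trivial. Two of them are $\{a_1,a_2\}$ and $\{a_3,a_4\}$, with all weights one, $a_1\equiv a_3$ and $a_2\equiv a_4$. All elements of the third one lie in $(a_1+A)\cup(a_2+A)$.
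\item[(IV)] The non-trivial blocks are $\{a_1,a_2\}$ with weights one and $\{a_3\}$, $\{a_4\}$ with weights two, and $a_1\equiv a_2\equiv a_3\equiv a_4$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t2} fails without the condition on $\KK[X]$, already in complexity one (Example~\ref{edan}). We do not classify the homogeneous varieties of complexity one that are not $S$-homogeneous.

The paper is arranged as follows. In Section~\ref{s2} we construct maximal extensions from Cox rings. Section~\ref{s3} relates block collections to varieties of complexity one, and Section~\ref{s4} relates removable transversals to root subgroups. Theorem~\ref{t1} is proved in Section~\ref{s5}, where we also describe the corresponding varieties. Section~\ref{s6} contains examples. Theorems~\ref{t2} and~\ref{t3} are proved in Sections~\ref{s7} and~\ref{s8}.

\section{Cox rings and maximal extensions}\label{s2}

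Let $X$ be a smooth non-degenerate $T$-variety such that $P=\Cl(X)$ and the Cox ring $R=\bigoplus_{a\in P}R_a$ are finitely generated. We use the following facts from \cite[Sections~1.4--1.6 and~4.2]{ADHL}. The ring $R$ is a normal domain. Its nonzero $P$-homogeneous elements, up to scalars, correspond bijectively to effective divisors on $X$, and products correspond to sums. The quasitorus $H=\Spec\KK[P]$ acts on $\ov X=\Spec R$, and a big open subset $\wh X\subseteq\ov X$ is an $H$-torsor over $X$. Every automorphism of $X$ lifts to an automorphism of $\ov X$ that normalizes $H$ and preserves $\wh X$. An action of a connected linear algebraic group lifts, after passing to a finite cover of the group, to an action commuting with $H$.

In particular, $T=\TT/H$ for a quasitorus $\TT$ acting on $\ov X$. Its character group $\Lambda$ grades $R$, and the kernel of $\Lambda\to P$ is the character lattice $M$ of $T$. An element or a derivation of $R$ is called \emph{homogeneous} if it is so for $\Lambda$. For each $T$-invariant prime divisor $D_y$ we fix a corresponding element $y\in R$ and call it a \emph{variable}. A \emph{monomial} is a product of variables and a nonzero scalar. The nonzero homogeneous elements are exactly the monomials.

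A \emph{root} is a nonzero homogeneous locally nilpotent derivation of $R$ of $P$-degree zero. The lift of a $\GG_a$-action is unique, because every morphism $\AA^1\to H$ is constant. Hence the root subgroups of $X$ are given by those roots whose flows preserve $\wh X$.

The next construction applies to any finitely generated normal domain $R$ graded by $P$ whose semigroup of degrees $A$ generates $P$. For $x\in\ov X$ put
$$
\Gamma(x)=\{a\in P\ ;\ f(x)\ne0\ \text{for some}\ f\in R_a\}.
$$
These semigroups were used for toric varieties in \cite{Ba,Ar}. Let $\wh X^+$ be the set of smooth points of $\ov X$ with $\Gamma(x)=A$. It is preserved by all automorphisms of $\ov X$ that normalize $H$.

\begin{lemma}\label{lplus}
The set $\wh X^+$ is open and dense in $\ov X$, and it is an $H$-torsor over a smooth quasiprojective variety $X^+$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_s$ generate $A$, and let $a$ be their sum. The locus $\Gamma(x)=A$ is the union of the sets $\ov X_f$ with $f=f_1\cdots f_s$ and $f_i\in R_{a_i}$. The ring $R_f$ has a unit in every $P$-degree, so $\ov X_f\to\Spec(R_f)_0$ is an $H$-torsor. The bases of these torsors are principal open subsets of $\Proj\bigoplus_{k\ge0}R_{ka}$. The smooth locus of their union is $X^+$.
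\end{proof}

\begin{proposition}\label{pmax}
Let $X$ be as above. If $X$ is $S$-homogeneous, then it is a big open subset of a unique maximal $S$-homogeneous $T$-variety, namely of the open orbit of $S(X^+)$ in $X^+$. The same holds for homogeneous varieties and the group $\Aut(X^+)$.
\end{proposition}

\begin{proof}
The lifts of automorphisms of $X$ act transitively on $\wh X$ and preserve $\wh X^+$. So $\wh X\subseteq\wh X^+$, the variety $X$ is big in $X^+$, and its automorphisms and root subgroups extend to $X^+$. Thus $X$ lies in one orbit $O$ of $S(X^+)$. This orbit is open, $T$-invariant and $S$-homogeneous. If $X$ is big in an $S$-homogeneous $T$-variety $X'$, then $X'$ has the same Cox ring, and the same argument gives $X\subseteq X'\subseteq O$. The proof for $\Aut(X^+)$ is identical.
\end{proof}

Orbits of a group generated by connected algebraic groups of automorphisms are irreducible and locally closed \cite[Proposition~1.3]{AFKKZ}. The following lemma lets us add $T$ to the root subgroups; compare \cite[Proposition~2]{Ar}.

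\begin{lemma}\label{ltorus}
If $T\cdot S(X)$ is transitive on a non-degenerate $T$-variety $X$, then so is $S(X)$.
\end{lemma}

\begin{proof}
The torus permutes the $S(X)$-orbits transitively, so they are closed. Let $F$ be one of them and $T'\subseteq T$ its stabilizer. The closed subvariety $\{(x,tT')\ ;\ x\in tF\}$ of $X\times T/T'$ projects bijectively, and hence isomorphically, onto the normal variety $X$. We obtain a surjective morphism $X\to T/T'$. Since $X$ is non-degenerate, $T'=T$.
\end{proof}

\section{Block collections and varieties of complexity one}\label{s3}

Let $(P,\AAA)$ be a block collection. For each $c\in\PP^1$ choose a nonzero linear form $\ell_c(z_0,z_1)$ vanishing at $c$. Regarding the elements of $\AAA$ as variables, we put
$$
R(\AAA)=\KK[z_0,z_1,\,y\ ;\ y\in\AAA]\Big/\Big(\ell_c-\prod_{y\in\AAA_c}y^{l_y}\ ;\ c\in\PP^1\Big).
$$
A different choice of the forms amounts to rescaling the generators. The algebra is graded by the group $\Lambda$ of (B3), and hence by $P$.

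After elimination of all but finitely many trivial blocks, $R(\AAA)$ becomes an algebra of \cite[Construction~1.1]{HW}. It is of Type~1 there if some block is empty, and of Type~2 otherwise. By \cite[Theorem~1.2]{HW}, it is a normal domain of dimension $\rk\Lambda+1$, its homogeneous units are constant, the $\Lambda$-grading is factorial, and the variables are pairwise non-associated $\Lambda$-primes. Thus the divisor of a variable is reduced, $\TT=\Spec\KK[\Lambda]$ permutes its components transitively, and different variables have no common component; see \cite[Section~1.5.3]{ADHL}.

By the definition of $\Lambda$, the ratio of two monomials of the same degree lies in $\KK(z_0/z_1)$. A nonzero element of this field is a scalar times a product of integer powers of the forms $\ell_c$. Consequently, every nonzero homogeneous element of $R(\AAA)$ is a monomial, and the homogeneous fractions of degree zero form the field $\KK(z_0/z_1)$.

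Now let $X$ be a smooth rational non-degenerate $T$-variety of complexity one. By L\"uroth's theorem, the field $\KK(X)^T$ defines a rational map $\pi\colon X\dashrightarrow\PP^1$. Let $\AAA(X)$ be the set of $T$-invariant prime divisors, with their classes in $\Cl(X)$. The block over $c$ consists of the components of $\pi^*(c)$, weighted by their multiplicities. The free part consists of the divisors dominating $\PP^1$. These data do not change when $X$ is replaced by a big invariant open subset.

The next statement is essentially due to \cite{HS,HW}. We include the argument because our varieties need not be complete or maximal in any sense.

\begin{proposition}\label{pcox}
{\rm (a)} The set $\AAA(X)$ is a block collection, and the Cox ring of $X$, with its gradings by $\Lambda$ and $P$, is $R(\AAA(X))$.

{\rm (b)} Let $\AAA$ be weakly admissible and let $X^+$ be constructed from $R(\AAA)$. Then $X^+$ is a rational non-degenerate $T$-variety of complexity one for $T=\TT/H$, and $\AAA(X^+)=\AAA$.
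\end{proposition}

\begin{proof}
(a) Condition (B1) is clear. The variety $X$ has an invariant open subset $T\times C$ with $C$ open in $\PP^1$, and two empty blocks would give a non-constant invertible function. This proves (B2). The groups $\Lambda$ and $\Cl(X)$ are the quotients of the group of invariant divisors by the divisors of invariant and of semi-invariant rational functions, respectively. As $X$ is non-degenerate and the action is effective, the kernel of $\Lambda\to\Cl(X)$ is $M$. This proves (B3).

The Cox ring is spanned by monomials, since the sections of an invariant divisor form a rational $T$-module. It contains elements $z_0,z_1$ of degree $\mu$ such that $\ell_c(z_0,z_1)$ corresponds to $\pi^*(c)$ for all $c$. After rescaling, we get a graded surjection from $R(\AAA(X))$ onto the Cox ring. Both rings are domains of dimension $\rk\Lambda+1=\dim X+\rk P$, so it is an isomorphism.

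(b) The complement of $\wh X^+$ is $\TT$-invariant, so a divisor contained in it is a component of the zero set of a variable $y$. No other variable vanishes identically on this component. By weak admissibility its general point lies in $\wh X^+$, a contradiction. So $\wh X^+$ is big.

By (B3), the group $T=\TT/H$ is a torus. The semi-invariant rational functions on $X^+$ are the Laurent monomials of $P$-degree zero. Hence the action is effective, $\KK(X^+)^T=\KK(z_0/z_1)$, and $X^+$ is rational. Invertible functions are semi-invariant and therefore constant. The invariant prime divisors $D_y$ correspond to the variables, and $\pi^*(c)=\sum_{y\in\AAA_c}l_yD_y$ because $\wh X^+\to X^+$ is smooth. As in (a), we get $\Cl(X^+)=\Lambda/M=P$.
\end{proof}

\section{Roots and removable transversals}\label{s4}

Homogeneous locally nilpotent derivations of the algebras $R(\AAA)$ have been described in various forms, see \cite{AHHL,GZ,KR} and the references there. We give a short proof of the form we need. For $y\in\AAA_c$ we denote by $y^*$ the monomial $\ell_c/y$. It equals $1$ if the block is trivial.

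Let $Y$ be a transversal with at most one weight greater than one, and let $h$ be a monomial in the variables outside $Y$. Choose coordinates such that the omitted block lies over $\infty$, with $\ell_\infty=z_1$ and $\ell_c=z_0-cz_1$ for $c\ne\infty$. Let $\delta_{Y,h}$ be the derivation that kills $z_1$ and all variables outside $Y$ and satisfies
\begin{equation}\label{eroot}
\delta_{Y,h}(z_0)=h\prod_{y\in Y}y^*,\qquad
\delta_{Y,h}(y)=\frac{h}{l_y}\prod_{v\in Y\setminus\{y\}}v^*\quad(y\in Y).
\end{equation}
These formulas respect the relations of $R(\AAA)$. The derivation is homogeneous, of $P$-degree $\deg h-\kappa(Y)$.

\begin{lemma}\label{lroots}
The nonzero homogeneous locally nilpotent derivations of $R(\AAA)$ are the derivations $\delta_{Y,h}$ and the derivations $h\,\partial/\partial y$, where $y$ is a free variable and $h$ is a monomial not involving $y$.
\end{lemma}

\begin{proof}
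The derivations $h\,\partial/\partial y$ are clearly locally nilpotent. For $\delta=\delta_{Y,h}$ choose $y_0\in Y$ such that the other elements of $Y$ have weight one. Then $\delta^2(y_0)=0$. So $\delta$ is nilpotent on the form $\ell_c$ of the block of $y_0$, hence on $z_0$ and on all the forms $\ell_c$. For $y\in Y\setminus\{y_0\}$ the product $yy^*$ is such a form and $\delta(y^*)=0$. Thus $\delta$ is nilpotent on $y$ as well.

Conversely, let $\delta\ne0$ be homogeneous and locally nilpotent, and let $Y$ be the set of variables it does not kill. The function $f\mapsto\max\{k\ ;\ \delta^k(f)\ne0\}$ is additive on products. So $y$ does not divide $\delta(y)$ for $y\in Y$, and for $y,v\in Y$ we cannot have both $y\mid\delta(v)$ and $v\mid\delta(y)$.

For distinct $y,v\in Y$ the fraction $v\delta(y)/(y\delta(v))$ has degree zero, so it lies in $\KK(z_0/z_1)$. Its order is negative in $y$ and positive in $v$. Therefore $y$ and $v$ are not free and belong to different blocks. If $Y$ consists of one free variable, we are done. Otherwise $Y$ has no free variable and meets each block at most once. We have $\delta(\ell_c)=l_yy^*\delta(y)$ if $Y\cap\AAA_c=\{y\}$, and $\delta(\ell_c)=0$ if $Y$ misses $\AAA_c$. In particular, $Y$ cannot miss two blocks.

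Put $W=z_1\delta(z_0)-z_0\delta(z_1)$. For $c\ne c'$ it is a nonzero scalar multiple of $\ell_{c'}\delta(\ell_c)-\ell_c\delta(\ell_{c'})$. If $Y\cap\AAA_c=\{y\}$, then $W$ has order $l_y-1$ in $y$; so $W\ne0$ and $\ell_c$ does not divide $W$. Comparing degrees, we find $W=\varphi z_0\,\delta(\ell_c)$ with $\varphi\in\KK(z_0/z_1)$. Write $\varphi z_0$ as a ratio of coprime binary forms. The numerator has a linear factor $\ell_{c'}$, and this factor divides $W$. Hence $Y$ misses $\AAA_{c'}$ and is a transversal.

In the coordinates chosen above, $\delta(z_0)=l_yy^*\delta(y)$ for all $y\in Y$. This gives \eqref{eroot} with a monomial $h$ not involving $Y$. If $y,v\in Y$ were distinct and both had weight greater than one, we would have $y\mid\delta(v)$ and $v\mid\delta(y)$.
\end{proof}

\begin{lemma}\label{lrem}
A root of the form $\delta_{Y,h}$ exists if and only if $Y$ is removable.
\end{lemma}

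\begin{proof}
If $Y$ is removable, then $\kappa(Y)$ is the $P$-degree of a monomial $h$ in the variables outside $Y$. Conversely, let $\delta=\delta_{Y,h}$ be a root. Then $\kappa(Y)=\deg h\in A$, and $\delta(y)$ has $P$-degree $a_y$. With $y_0$ as above, $\delta(y_0)$ is a monomial in the variables outside $Y$, and every other $\delta(y)$, $y\in Y$, is a monomial in these variables and $y_0$. So $\AAA\setminus Y$ generates $A$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s5}

By Lemmas~\ref{lroots} and~\ref{lrem}, a block collection is admissible if and only if for every variable $y$ there is a root $\delta$ with $\delta(y)\ne0$. Note here that such a $\delta(y)$ is a monomial of $P$-degree $a_y$ not involving $y$, which gives weak admissibility.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $X$ be an $S$-homogeneous $T$-variety of complexity one. It is smooth. It is non-degenerate, since invertible functions are constant along $\GG_a$-orbits. A finite product of root subgroups maps dominantly to $X$. So $\KK(X)^T$ is rational by L\"uroth's theorem, and $X$ is rational. By Proposition~\ref{pcox}(a), the Cox ring of $X$ is $R(\AAA(X))$. Every divisor $D_y$ is moved by some root subgroup, and the corresponding root does not kill $y$. Thus $\AAA(X)$ is admissible. If $X$ is maximal, then Proposition~\ref{pmax} recovers it from $\AAA(X)$.

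Conversely, let $\AAA$ be admissible and consider the variety $X^+$ of Proposition~\ref{pcox}(b). The flow of every root preserves $\wh X^+$ and defines a root subgroup of $X^+$. For each $y$ there is a root $\delta$ such that $y$ does not divide $\delta(y)$. So no prime divisor of $X^+$ is invariant under $T\cdot S(X^+)$. The closure of a general $T$-orbit is a prime divisor. Hence this group has an open orbit $X(\AAA)$, and the orbit is big. By Lemma~\ref{ltorus} it is $S$-homogeneous. It is invariant under $S(X^+)$, so it is maximal by Proposition~\ref{pmax}. Its block collection is $\AAA(X^+)=\AAA$.
\end{proof}

Formulas \eqref{eroot} also determine the points of $X(\AAA)$. Call a non-empty set $Z$ of variables \emph{closed} if for every root $\delta$ and every $y\in Z$ the element $\delta(y)$ is divisible by a variable from $Z$.

\begin{corollary}\label{cexpl}
Let $\AAA$ be admissible. Then $X(\AAA)$ is obtained from $X^+$ by removing the intersections $\bigcap_{y\in Z}D_y$ for all closed sets $Z$.
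\end{corollary}

\begin{proof}
These intersections are proper closed subsets invariant under $T\cdot S(X^+)$. Conversely, let $\Omega$ be a non-open orbit of this group, and put $Z=\{y\ ;\ \Omega\subseteq D_y\}$. The ideal of the preimage of $\Omega$ in $\wh X^+$ is nonzero, homogeneous and stable under all roots. Since $\Omega$ is irreducible, a monomial lies in this ideal exactly when it involves a variable from $Z$. So $Z$ is non-empty and closed.
\end{proof}

\section{First properties and examples}\label{s6}

Call $y\in\AAA$ \emph{invertible} if $a_y\in A^\times$. We record some properties of a block collection $\AAA$ and, in the admissible case, of $X=X(\AAA)$.

\begin{enumerate}
\item[(P1)] The variety $X$ is quasiprojective, of dimension $1+\rk\Lambda-\rk P$.
\item[(P2)] If a removable transversal exists, then every element of a trivial block lies in one, since an omitted trivial block may be exchanged for any other trivial block. So admissibility involves only finitely many conditions.
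\item[(P3)] If $-\mu\in A$, then all elements of blocks are invertible, and the condition $\kappa(Y)\in A$ is automatic.
\item[(P4)] The algebra $\KK[X]$ is multiplicity free if and only if $-\mu\notin A$. Indeed, if $g$ is a monomial of $P$-degree $-\mu$, then $gz_0$ and $gz_1$ have the same weight. Conversely, two non-proportional monomials in $\KK[X]$ of the same weight have a non-constant ratio in $\KK(z_0/z_1)$. Then one of them is divisible by some $\ell_c$, and $-\mu\in A$.
\item[(P5)] We have $\KK[X]=\KK$ if and only if $\AAA$ has no invertible element.
\end{enumerate}

\begin{example}\label{etoric}
Let all blocks be trivial, let $P=\ZZ\mu\oplus P'$ with $\mu$ of infinite order, and let the free part $\AAA'$ lie in $P'$. These are the collections of the varieties $\PP^1\times X'$ with $X'$ toric and $T$ acting on the second factor. Every transversal is removable, so $\AAA$ is admissible exactly when $\AAA'$ is admissible in the sense of \cite{Ar}. Then $X(\AAA)=X^+$ is the product of $\PP^1$ with the toric variety attached to $(P',\AAA')$ in \cite{Ar}.
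\end{example}

\begin{example}
Let $P=0$, and let $b$ be the number of blocks without elements of weight one. The collection is admissible if and only if either $b\le1$, or $b=2$ and all weights in the remaining blocks equal one. For instance, one empty block and two blocks $\{0,0\}$ with weights one give the group $\mathrm{SL}(2)$.
\end{example}

\begin{example}
Let $P=\ZZ$, and place a block $\{1,0\}$ with weights one over each of $r\ge3$ points of $\PP^1$. This collection is of type (II) in Theorem~\ref{t3}, and $\dim X(\AAA)=r+1$. These $T$-varieties depend on $r-3$ parameters, whereas the toric classification is discrete.
\end{example}

\begin{example}
Consider the relation $y_1y_2+y_3y_4+y_5y_6^2=0$ with degrees $1,2,1,2,1,1$ in $P=\ZZ$. The collection is of type (III). By \eqref{eroot}, the set $\{y_1,y_3,y_5\}$ is closed. Its common zeros with $y_6\ne0$ lie in $\wh X^+$. So $X(\AAA)\ne X^+$: unlike in the toric case, smoothness and the condition $\Gamma(x)=A$ do not suffice to describe the maximal variety.
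\end{example}

\section{Homogeneous $T$-varieties of arbitrary complexity}\label{s7}

In this section $X$ satisfies the hypotheses of Theorem~\ref{t2}, and we use the notation of Section~\ref{s2}. Let $I\subseteq R$ be the ideal of $\ov X\setminus\wh X$. Let $\GGG$ be the group of automorphisms of $\ov X$ that normalize $H$ and preserve $\wh X$. It contains $\TT$ and is transitive on $\wh X$. We shall fiber $\ov X$ over an affine space and treat the base and the fiber separately.

The group $A^\times$ consists of the elements of $A$ in the smallest face of the cone spanned by $A$. Hence there is a homomorphism
\begin{equation}\label{enorm}
|\cdot|\colon P\to\ZZ\quad\text{that vanishes on $A^\times$ and is positive on $A\setminus A^\times$.}
\end{equation}
It defines a non-negative grading of $R$ with zero component $B=\bigoplus_{a\in A^\times}R_a$. Every component is a finitely generated $B$-module. The group $\GGG$ preserves $B$. It acts on $Q=P/A^\times$ through a finite group, since it permutes the finitely many indecomposable elements of the image of $A$, and these generate $Q$.

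The algebra $B$ is spanned by the monomials in the variables with degrees in $A^\times$. Two non-proportional such monomials have different $\Lambda$-degrees. Otherwise, multiplying them by a monomial of the opposite $P$-degree, we would get two independent functions on $X$ of the same weight. So these variables have linearly independent $\Lambda$-degrees. We denote them by $u_1,\ldots,u_n$, put $u=u_1\cdots u_n$, and identify $\ZZ^n$ with the subgroup of $\Lambda$ generated by their degrees.

Thus $B=\KK[u_1,\ldots,u_n]$, and we have a $\GGG$-equivariant morphism $p\colon\ov X\to\AA^n$. The identity component $\TT^0$ is transitive on $E=(\KK^\times)^n\subseteq\AA^n$. The set $U=p(\wh X)$ is a $\GGG$-orbit containing $E$, so it is open. The $u_i$ define different prime divisors on $X$, so $U$ contains all points with exactly one zero coordinate.

\begin{lemma}\label{lbase}
Every point of $\wh X$ can be moved into $p^{-1}(E)$ by lifts of root subgroups of $X$.
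\end{lemma}

\begin{proof}
Let $\fd$ be the space of derivations of $R$ of $P$-degree zero that preserve $I$. It is $\Lambda$-graded, is stable under $\GGG$, and contains $\Lie\TT$. Its elements induce vector fields on $\AA^n$. These span the tangent spaces at all points of $E$, and hence at all points of $U$.

Let $x\in\wh X$ and $u_i(x)=0$. There is a homogeneous $\delta\in\fd$ with $\delta(u_i)(x)\ne0$. Then $\delta(u_i)$ is a monomial in the $u_j$, $j\ne i$. So the degree $e$ of $\delta$ lies in $\ZZ^n$ and has $i$-th coordinate $-1$. The $\Lambda$-degrees occurring in one component of the grading \eqref{enorm} lie in finitely many translates of $\ZZ^n_{\ge0}$. Every progression with difference $e$ eventually leaves these translates, so $\delta$ is locally nilpotent. It is a root whose flow preserves $\wh X$. At a general point of the trajectory of $x$, fewer of the $u_j$ vanish than at $x$. We conclude by induction.
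\end{proof}

Let $\mathbf 1=(1,\ldots,1)\in E$, and let $\TT_{\mathbf 1}\subseteq\TT$ and $\GGG_{\mathbf 1}\subseteq\GGG$ be its stabilizers. The group $H_{\mathbf 1}=H\cap\TT_{\mathbf 1}$ has character group $Q$. Put $\ov F=p^{-1}(\mathbf 1)$ and $\wh F=\ov F\cap\wh X$. The action map $\TT\times\ov F\to p^{-1}(E)$ is a $\TT_{\mathbf 1}$-torsor. Hence $\ov F$ is normal and $\wh F$ is big in it. The grading \eqref{enorm} of $\KK[\ov F]$ has zero component $\KK$, so $\ov F$ is connected and therefore irreducible.

Let $G$ be the group of automorphisms of $\ov F$ that commute with $H_{\mathbf 1}$ and preserve $\wh F$. It respects a positive grading, so it is a linear algebraic group. Both $\KK[\ov F]$ and $\fg=\Lie G$ are graded by the character group $\Lambda/\ZZ^n$ of $\TT_{\mathbf 1}$. Writing $\ov w$ for the class of $w\in\Lambda$, we have
\begin{equation}\label{eloop}
R_u=\bigoplus_{w\in\Lambda}\KK[\ov F]_{\ov w}.
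\end{equation}
Let $N\subseteq G$ be the closed connected subgroup generated by the groups $\exp(\KK\xi)$, where $\xi\in\fg$ is homogeneous and nilpotent.

\begin{lemma}\label{lfiber}
Each of these groups $\exp(\KK\xi)$, $\xi\ne0$, is the restriction to $\ov F$ of the lift of a root subgroup of $X$.
\end{lemma}

\begin{proof}
By \eqref{eloop}, the element $\xi$ extends to a homogeneous $B$-linear locally nilpotent derivation of $R_u$ that preserves $I_u$. Its $P$-degree lies in $A^\times$. The degrees of the $u_i$ generate $A^\times$ as a semigroup. So we may multiply the derivation by a monomial in $B$ of the opposite $P$-degree that is divisible by a high power of $u$. We obtain a root $\delta$ with $\delta(R)\subseteq uR$. Its flow preserves $\wh X\cap p^{-1}(E)$ and fixes every point outside $p^{-1}(E)$.
\end{proof}

The group $N$ may miss some simple factors of $G$. We isolate them next.

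\begin{lemma}\label{llie}
There is a graded semisimple quotient $\fa$ of $\fg$, possibly zero, with the following properties.
\begin{enumerate}
\item[(a)] No nonzero homogeneous element of $\fa$ is nilpotent.
\item[(b)] Only finitely many automorphisms of $\fa$ permute its homogeneous components.
\item[(c)] Let $G'$ be the identity component of the kernel of $G^0\to\Aut(\fa)$. Then $N$ is a normal subgroup of $G'$, and $G'/N$ is a torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fs$ be the quotient of $\fg$ by its radical, and let $\fs'\subseteq\fs$ be the subalgebra generated by the homogeneous nilpotent elements. Include such an element $\xi\ne0$ in an $\mathfrak{sl}_2$-triple with neutral element $\eta$. The component $\eta_0$ of degree zero satisfies $[\eta_0,\xi]=2\xi$ and $\eta_0\in[\xi,\fs]$. By Morozov's lemma it is again a neutral element for $\xi$. The eigenspaces of $\ad\eta_0$ with nonzero eigenvalues are graded and consist of nilpotent elements. The subalgebra they generate is normalized by the zero eigenspace, so it is an ideal; it contains $\xi$. Therefore $\fs'$ is a graded ideal. We put $\fa=\fs/\fs'$ and identify it with the complementary ideal. This gives (a).

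Consider the algebraic group of automorphisms of $\fa$ preserving each component. A subgroup $\GG_a$ in it would be generated by a nilpotent element of degree zero. The nonzero weight spaces of a subgroup $\GG_m$ would contain homogeneous nilpotent elements. So this group is finite by (a), and (b) follows.

By (a), we have $N\subseteq G'$. The nilpotent part of a homogeneous element of $\fg$ is homogeneous, by uniqueness of the Jordan decomposition. Hence $\Lie N$ maps onto $\fs'$. Also, $N$ contains the unipotent radical of $G^0$, because the Lie algebra of this radical is graded. Modulo the unipotent radical, $G'$ is reductive with semisimple part $\fs'$, and $N$ contains its commutator subgroup. This proves (c).
\end{proof}

The main point is that automorphisms of $X$ cannot use the missing factors either. The dichotomy in Lemma~\ref{llie} and the argument below are close in spirit to the study of anisotropic multiloop algebras, cf.~\cite{GP}.

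\begin{lemma}\label{lrigid}
A subgroup of finite index in $\GGG_{\mathbf 1}$ acts on $\ov F$ by elements of $G'$.
\end{lemma}

\begin{proof}
Let $\VVV$ be the set of $B$-linear derivations of $R$ of $Q$-degree zero that preserve $I$. It is a $\Lambda$-graded Lie algebra and a finitely generated torsion free $B$-module, and $\GGG$ acts on it semilinearly. By \eqref{eloop} we have $\VVV_u=\bigoplus_{w\in\Lambda}\fg_{\ov w}$, and the fiber of $\VVV$ at $\mathbf 1$ is $\fg$. Let $\KKK$ be the kernel and $\LLL$ the image of the map $\VVV\to\bigoplus_{w\in\Lambda}\fa_{\ov w}$. Then $\LLL$ is torsion free, and $\LLL_u=\bigoplus_w\fa_{\ov w}$ is a vector bundle over $E$ with fiber $\fa$.

Over the field of fractions of $B$, the algebra $\VVV$ has only finitely many ideals with semisimple quotient. So a normal subgroup $\GGG'\subseteq\GGG$ of finite index preserves $\KKK$ and acts trivially on $Q$. It contains the divisible group $\TT^0$. Hence one of its orbits in $U$ is open. The other orbits are translates of this one, so $\GGG'$ is transitive on $U$. It follows that $\LLL$ is locally free over all of $U$, with non-degenerate Killing form.

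Let $\alpha\in\LLL_u$ be nonzero and homogeneous of degree $w$. Its value at $\mathbf 1$ is not nilpotent, so
\begin{equation}\label{etrace}
\tr\big((\ad\alpha)^k\big)\ne0\quad\text{for some}\quad k\ge1.
\end{equation}
This trace is a Laurent monomial in the $u_i$ of degree $kw$. Thus the image of $w$ in $\Lambda\otimes\QQ$ is a vector $(w_1,\ldots,w_n)\in\QQ^n$. We claim that the $w_i$ are integers and that $u_1^{-w_1}\cdots u_n^{-w_n}\alpha$ is a section of $\LLL$ over $U$.

Put $B_i=B[u_j^{-1}\ ;\ j\ne i]$, so that $\Spec B_i\subseteq U$. Every nonzero homogeneous element of $B_i$ is a unit times a power of $u_i$. Hence the graded torsion free module $\LLL\otimes_BB_i$ has a homogeneous basis. By \eqref{etrace}, the degrees of the basis vectors have non-negative $i$-th coordinates. The sum of these coordinates is zero, since the determinant of the Killing form is a unit of $B_i$. So all of them vanish. If we expand $\alpha$ in this basis, then $u_i$ occurs in every nonzero coefficient with exponent $w_i$. Thus $w_i\in\ZZ$, and the section in question is regular on $\Spec B_i$. The union of these sets and $E$ is big in $U$, which proves the claim.

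Let $\LLL_0\subseteq\LLL_u$ be the span of the homogeneous elements whose degrees are torsion elements of $\Lambda$. By the claim, it consists of sections over $U$, and evaluation at $\mathbf 1$ maps it onto $\fa$. The torsion subgroup of $\Lambda$ embeds both in $\Lambda/\ZZ^n$ and in $P=\Lambda/M$. So the evaluation is an isomorphism of Lie algebras, and it identifies the $P$-homogeneous components of $\LLL_0$ with the homogeneous components of $\fa$.

The space $\LLL_0$ can be described without reference to $T$: a $P$-homogeneous section $\alpha$ of $\LLL$ over $U$ lies in $\LLL_0$ if and only if all traces $\tr((\ad\alpha)^k)$ are constant. Indeed, for $\alpha\in\LLL_0$ the traces have torsion degrees and are constant. Conversely, the degrees of the homogeneous components of $\alpha$ lie in one coset of $M$, so they are distinct in $\Lambda\otimes\QQ$. If one of them is nonzero there, then some linear function attains a positive maximum on these degrees at a single point. Applying \eqref{etrace} to the corresponding component, we get a non-constant term in one of the traces.

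Consequently, $\GGG'$ preserves $\LLL_0$ and permutes its $P$-homogeneous components. By Lemma~\ref{llie}(b), the group $\GGG'\cap\GGG_{\mathbf 1}$ acts on $\fa$ through a finite group. It acts on $\ov F$ by elements of $G$, and its action on $\fa$ is induced by the adjoint one. As algebraic groups have finitely many components, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The group $\GGG_{\mathbf 1}$ is transitive on the irreducible variety $\wh F$. By Lemma~\ref{lrigid}, the groups $G'$ and $G^0$ have finitely many orbits in $\wh F$, and so each has an open orbit. Since $\GGG_{\mathbf 1}$ normalizes $G^0$, the group $G^0$ is transitive. Since $G^0$ normalizes $G'$, the group $G'$ is transitive too.

Let $C\subseteq G'$ be the stabilizer of a point of $\wh F$. The image of $H_{\mathbf 1}^0$ is central in $G$ and so lies in $G'$. By Lemma~\ref{llie}(c), the quotient $G'/(NH_{\mathbf 1}^0C)$ is a torus. Its characters give $H_{\mathbf 1}^0$-invariant regular functions on $\wh F$. They extend to $\ov F$ and have degree zero for \eqref{enorm}, so they are constant. Thus $NH_{\mathbf 1}^0$ is transitive on $\wh F$.

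By Lemmas~\ref{lbase} and~\ref{lfiber}, the group generated by $\TT$ and the lifts of root subgroups is transitive on $\wh X$. So $T\cdot S(X)$ is transitive on $X$, and Lemma~\ref{ltorus} completes the proof.
\end{proof}

\section{Homogeneous varieties of complexity one}\label{s8}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Proposition~\ref{pcox}(a) and Theorem~\ref{t2}, homogeneity and $S$-homogeneity coincide for non-degenerate rational $T$-varieties of complexity one with $\KK[X]$ multiplicity free. This class is stable under big extensions, so the two notions of maximality coincide as well. In view of Theorem~\ref{t1} and (P4), it remains to show that a weakly admissible collection with $-\mu\notin A$ is admissible exactly when it is of one of the types (I)--(IV).

Choose $|\cdot|$ as in \eqref{enorm} and write $|y|=|a_y|$. We have $|\mu|>0$, so no block is empty. Call an element $y$ of a block \emph{leading} if $|y|=|\mu|$. Equivalently, $a_y\equiv\mu$. In this case $l_y=1$ and the other elements of the block are invertible. The group $A^\times$ is generated as a semigroup by the invertible elements of $\AAA$, and by weak admissibility this remains true after deleting any one element. For every transversal $Y$, the semigroup generated by $\AAA\setminus Y$ contains $\mu$.

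We first check that the four types are admissible. By (P2) it is enough to treat the elements of non-trivial blocks; if there are none, every transversal is removable. In types (I) and (II), such an element $y$ lies in a transversal $Y$ whose other elements are leading. Then $\kappa(Y)\equiv a_y$, so $\kappa(Y)\in A$. The semigroup generated by $\AAA\setminus Y$ contains $\mu$ and $A^\times$, and hence all leading elements. So it equals the semigroup generated by $\AAA\setminus\{y\}$, which is $A$.

A collection of type (III) with $a_1$ or $a_2$ invertible is of type (II). In the remaining cases of (III) and (IV), no block has an invertible element. We use transversals that omit a non-trivial block. Such a transversal is given by a pair $(a,b)$ of elements from the other two non-trivial blocks, and $\kappa=a+b-\mu$. In type (III) take the pairs $(a_1,a_4)$ and $(a_2,a_3)$. For an element $a$ of the third block take $(a,a_2)$ if $a\in a_1+A$, and $(a,a_1)$ otherwise. In type (IV) take $(a_1,a_3)$ and $(a_2,a_4)$. In all cases $\kappa\in A$, and the second element of the pair is congruent to an element outside the transversal. By weak admissibility these transversals are removable.

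Conversely, let $\AAA$ be admissible and not of type (I) or (II). Then it has $r\ge3$ non-trivial blocks, and at least two blocks have no leading element. For a removable transversal $Y$ the condition $\kappa(Y)\in A$ gives
\begin{equation}\label{eineq}
\sum_{y\in Y}\big(|\mu|-|y|\big)\le|\mu|,
\end{equation}
where all summands are non-negative.

Suppose that a block $\AAA_c$ contains an invertible element. By \eqref{eineq}, all other elements of a removable transversal through it are leading. So exactly two blocks have no leading element, and $\AAA_c$ is one of them. A third non-trivial block then has a leading element, and hence also an invertible one. This contradicts what we have just shown about blocks with an invertible element. Therefore $0<|y|<|\mu|$ for all elements $y$ of non-trivial blocks.

Among these elements choose $x$ with $|x|$ maximal. Let $y$ be a variable dividing $x^*$, possibly $y=x$. Then $|y|\le|\mu|-|x|$. A removable transversal $Y$ through $y$ meets at least $r-2$ other non-trivial blocks, so \eqref{eineq} gives $|y|\ge(r-2)(|\mu|-|x|)$. It follows that $r=3$ and $x^*=y$. Moreover, $Y$ contains exactly one more element $x'$ of a non-trivial block, and $|x'|=|x|$. Thus $\kappa(Y)=a_{x'}-a_x$ lies in $A^\times$. The same argument applies to $x'$, so the monomial of its block is $x'y'$, and $a_{y'}\equiv a_y$. The monomials $xy$ and $x'y'$ are not both squares, since one of $y$ and $x'$ has weight one.

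Let $v$ be an element of the third block. A removable transversal through $v$ contains some $w\in\{x,y,x',y'\}$. Since $\mu-a_s\in A$ for every element $s$ of a block, we obtain $a_v+a_w-\mu\in A$. Hence $a_v\in(a_x+A)\cup(a_y+A)$. If $x\ne y$ and $x'\ne y'$, the collection is of type (III). Otherwise $a_x\equiv a_y$ and $|x|=|\mu|/2$, and maximality of $|x|$ forces $a_v\equiv a_x$. Then the monomials of all three blocks are quadratic, and their elements are congruent to each other. At most two of the monomials are squares. We get type (IV) if two of them are, and type (III) otherwise.
\end{proof}

\begin{corollary}
Let $X$ be a maximal homogeneous rational $T$-variety of complexity one with $\KK[X]=\KK$. Then either $X$ is toric, or its Cox ring is given by one relation
$$
y_1y_2+y_3y_4+v_1^{l_1}\cdots v_s^{l_s}=0,\qquad \deg y_1=\deg y_3,\quad \deg y_2=\deg y_4,
$$
with degrees taken in $\Cl(X)$ and possibly with further free variables.
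\end{corollary}

\begin{proof}
By (P5) there are no invertible elements, and $A^\times=0$. So type (II) is contained in type (I), and type (IV) violates (B3). In type (I) the Cox ring is a polynomial ring, and the torus acting on the toric variety $X^+$ preserves the open orbit $X$ of $\Aut(X^+)$. Type (III) gives the relation above.
\end{proof}

The first of our last two examples shows that the quotient $\fa$ of Lemma~\ref{llie} is an obstruction which global vector fields do not detect. The second shows that Theorem~\ref{t2} needs the condition on $\KK[X]$.

\begin{example}
Let $(\ZZ/2\ZZ)^2$ act faithfully on $\PP^1$, and by sign changes on the two factors of $V=(\AA^2\setminus\{0\})^2$. Put $X=(\PP^1\times V)/(\ZZ/2\ZZ)^2$, with $T=(\KK^\times)^4$ acting on $V$. The finite group acts freely on the quasiaffine variety $V$, so the tangent bundle of $X$ is generated by global sections. The algebra $\KK[X]$ is multiplicity free. Three blocks of $\AAA(X)$ consist of a single element of weight two, so there is no removable transversal. By Theorems~\ref{t1} and~\ref{t2}, the variety $X$ is not homogeneous.
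\end{example}

\begin{example}\label{edan}
Let $X=\{xy^2=z^2-1\}\times\AA^k$, $k\ge1$, with the natural action of a torus of dimension $k+1$. By Danielewski's theorem (see \cite{Fi}), this variety is isomorphic to $\{xy=z^2-1\}\times\AA^k$, so it is homogeneous. Here $P=A=\ZZ$, the free elements are zero, and the block over $z=\infty$ is empty. The block over $z=\pm1$ consists of $\mp2$ with weight one and $\pm1$ with weight two. A removable transversal through the element $1$ would have to contain the element $2$. The remaining elements are non-positive and do not generate $A$. Thus $X$ is not even a big open subset of an $S$-homogeneous $T$-variety.
\end{example}

For non-degenerate rational varieties of complexity one, the part of the classification that remains open is the following.

\begin{problem}
Which non-admissible block collections with $-\mu\in A$ come from homogeneous $T$-varieties?
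\end{problem}

\end{document}
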